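\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[Completeness of Abban--Zhuang's method]{On the completeness of Abban--Zhuang's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\dm}{\mathfrak{m}}
\newcommand{\db}{\mathfrak{b}}
\newcommand{\dc}{\mathfrak{c}}
\newcommand{\dF}{\mathfrak{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\gr}{\operatorname{gr}}
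\newcommand{\init}{\operatorname{in}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\triangleright}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{Step #1}}\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In this paper, we show that Abban--Zhuang's method for bounding stability thresholds from below is complete. Firstly, we prove a converse of their inequality: at any closed point of a projective klt pair, the local (coupled) stability threshold of graded linear series is the supremum of the lower bounds given by Koll\'ar components. Secondly, we deduce a minimax formula in terms of barycenters of Okounkov bodies, and we show that every strict lower bound for the threshold is certified by finitely many algebraic families of plt flags. Thirdly, we obtain necessary and sufficient barycenter criteria for the K-stability of log Fano pairs and for the existence of (coupled) K\"ahler--Einstein metrics on arbitrary Fano manifolds.
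\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A log Fano pair is K-stable if and only if its stability threshold is bigger than one \cite{FO,BJ,LXZ}. The coupled stability threshold of Rubinstein--Tian--Zhang \cite{RTZ} plays the same role for the coupled K\"ahler--Einstein metrics of Hultgren--Witt Nystr\"om \cite{HWN}; see \cite{Zha,FH}. These thresholds are infima over all prime divisors over a variety. Any one divisor gives an upper bound, and the difficulty is to find lower bounds.

The main tool for this is the method of Abban--Zhuang \cite{AZ}. It is behind many of the known results on Fano threefolds and hypersurfaces (see for example \cite{AZ,ACC,CFST}). Fujita \cite{F} developed it for any finite weighted collection $\VV=\{c_iV^i_{\vec\bullet}\}_{i=1}^k$ of graded linear series on a projective klt pair $(X,B)$. We call such a collection a \emph{coupled series} (Definition \ref{series_def}). If $Y$ is a Koll\'ar component over a closed point $x\in X$, that is, the exceptional divisor of a plt blowup of $x$, then
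\begin{equation}\label{AZ_eq}
\delta_x(X,B;\VV)\geq\min\left\{\frac{A_{X,B}(Y)}{S(\VV;Y)},\ \delta\left(Y,B_Y;\VV^{(Y)}\right)\right\},
\end{equation}
where $\VV^{(Y)}$ is the refinement of $\VV$ by $Y$. One then repeats the procedure on $Y$.

In applications, $Y$ has to be guessed from the geometry of $X$. Good guesses give the exact threshold in a number of examples, such as cubic surfaces \cite{AZ}, while bad guesses can lose a lot. To our knowledge, it has not been known whether good choices always exist, even for the anticanonical series of a Fano manifold. Our main result says that they do.

\begin{thm}[{=Theorem \ref{main_thm}}]\label{intro_thm1}
Let $\VV$ be a coupled series on a projective klt pair $(X,B)$ of positive dimension. For any closed point $x\in X$, we have
\[
\delta_x(X,B;\VV)=\sup_Y\min\left\{\frac{A_{X,B}(Y)}{S(\VV;Y)},\ \delta\left(Y,B_Y;\VV^{(Y)}\right)\right\},
\]
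where $Y$ runs through the Koll\'ar components over $x$.
\end{thm}

Set $n:=\dim X$. Repeating the procedure $n$ times gives a \emph{complete Koll\'ar flag} $X=Y_0\tr Y_1\tr\cdots\tr Y_n$, in which $Y_j$ is a Koll\'ar component over a closed point $y_{j-1}\in Y_{j-1}$. Let $A_j(Y_\bullet)$ be the log discrepancy of $Y_j$. Let $S_j(Y_\bullet)$ be the $Y_j$-coordinate of the barycenter of the Okounkov body $\Delta_{Y_\bullet}(V^i_{\vec\bullet})$, summed over $i$ with the weights $c_i$. A set of such flags is \emph{exhaustive} if it offers a blowup at every point, at every stage (Definition \ref{exhaustive_def}).

\begin{thm}[{see Corollary \ref{minimax_cor} and Theorem \ref{family_thm}}]\label{intro_thm2}
We have
\[
\delta(X,B;\VV)=\inf_{y_0}\,\sup_{Y_1}\,\inf_{y_1}\,\sup_{Y_2}\cdots\inf_{y_{n-1}}\,\sup_{Y_n}\ \min_{1\leq j\leq n}\frac{A_j(Y_\bullet)}{S_j(Y_\bullet)}.
\]
Moreover, for any $0<t<\delta(X,B;\VV)$, there are finitely many algebraic families of complete Koll\'ar flags whose members form an exhaustive set and satisfy $A_j(Y_\bullet)>tS_j(Y_\bullet)$ for all $j$.
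\end{thm}

Thus, for every K-stable Fano variety, there is a choice of flags with which Abban--Zhuang's method proves its K-stability.

\begin{thm}[{see Corollary \ref{K_cor} and Theorem \ref{KE_thm}}]\label{intro_thm3}
\begin{enumerate}
\item A log Fano pair $(X,B)$ is K-stable if and only if there are $t>1$ and an exhaustive set of complete Koll\'ar flags, consisting of finitely many algebraic families, such that the barycenter $(b_1,\dots,b_n)$ of each $\Delta_{Y_\bullet}(-K_X-B)$ satisfies $tb_j\leq A_j(Y_\bullet)$ for all $j$.
\item Let $X$ be a complex Fano manifold with an ample decomposition $-K_X=\sum_iL_i$, and let $\T\subset\Aut(X)$ be a maximal torus. There is a coupled K\"ahler--Einstein metric invariant under the compact torus of $\T$ if and only if the coupled Futaki character vanishes and the analogous barycenter condition holds on a quotient of $X$ by $\T$.
\end{enumerate}
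\end{thm}

If $X$ is toric, the quotient is a point and (2) is the criterion of Wang--Zhu \cite{WZ} and Hultgren \cite{Hul}. For $k=1$, the case of a one-dimensional quotient goes back to Ilten--S\"u\ss{} \cite{IS}, and the idea of expressing K-polystability by a threshold on a quotient is due to Linsheng Wang \cite{Wan}.

Let us explain the proof of Theorem \ref{intro_thm1}. It is not enough to take a $Y$ which almost minimizes $A/S$, since the threshold of the refinement is not continuous in $Y$ (Example \ref{cusp_ex}). Instead, for $t<\delta_x$ and large $m$, we minimize
\[
v\mapsto\left(A_{X,B}(v)-tS_m(\VV;v)\right)^n\vol(v).
\]
The minimizer also minimizes Li's normalized volume \cite{Li} of $(X,B+tD)$ for \emph{every} $m$-basis type $\Q$-divisor $D$ compatible with it. The stable degeneration theorem \cite{XZ25} then gives a Koll\'ar component which is good at level $m$ (\S\ref{volume_section}). The use of all basis type divisors of a linear system as boundaries also appears, for a global problem, in the work of Abban--Hattori \cite{AH}.

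The component depends on $m$, and these components need not form a bounded family. So we cannot simply let $m\to\infty$. However, the cones over them are bounded by a theorem of Xu--Zhuang \cite{XZ24}. On these cones we prove an approximation of $S$ by $S_m$ which is uniform over all graded linear series with a given Hilbert function (\S\ref{approx_section} and \S\ref{cone_section}). It extends the multiplier ideal argument used for complete series by Blum--Jonsson \cite{BJ} and Blum--Liu \cite{BL22}. We do not claim that the supremum in Theorem \ref{intro_thm1} is attained, and the proof gives no explicit bound on the blowups.

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Boundaries are effective $\Q$-divisors.

\section{Coupled series and Koll\'ar flags}\label{prelim_section}

In this section, we fix notation and recall what we need from \cite{F}. Let $(X,B)$ be an $n$-dimensional projective klt pair.

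For a finite dimensional space $W$ of sections and a valuation $u$, we set $\sF_u^\lambda W:=\{s\in W\mid u(s)\geq\lambda\}$ and
\[
\Sigma_u(W):=\int_0^\infty\dim\sF_u^\lambda W\,d\lambda.
\]
This is the maximum of $\sum_ju(s_j)$ over all bases $\{s_j\}$ of $W$. The bases attaining it are said to be \emph{compatible with $u$}. Any two filtrations have a common compatible basis \cite[Lemma 3.1]{AZ}. For a $\Z_{\geq0}$-graded linear series $V_\bullet$, we set $S_m(V_\bullet;u):=\Sigma_u(V_m)/(m\dim V_m)$. For a multigraded series, the numerator and the denominator are summed over all pieces whose first degree is $m$.

\begin{definition}\label{series_def}
\begin{enumerate}
\item A \emph{coupled series} on $X$ is a collection $\VV=\{c_iV^i_{\vec\bullet}\}_{i=1}^k$, where $c_i\in\R_{>0}$ and $V^i_{\vec\bullet}$ is the Veronese equivalence class of a multigraded linear series which has bounded support and contains an ample series \cite[Definitions 2.1 and 2.2]{F}. We set $S_m(\VV;u):=\sum_ic_iS_m(V^i_{\vec\bullet};u)$ and $S(\VV;u):=\lim_mS_m(\VV;u)$.
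\item For a closed point $x\in X$, we set
\[
\delta_x(X,B;\VV):=\inf_F\frac{A_{X,B}(F)}{S(\VV;F)},
\]
where $F$ runs through the prime divisors over $X$ whose center contains $x$. We set $\delta:=\inf_x\delta_x$, which is $+\infty$ if $n=0$.
\item We say that $\VV$ is \emph{simple} if, for every $i$, we have $c_i\in\Q$ and $V^i_\bullet$ is $\Z_{\geq0}$-graded with $V^i_m\supset mG_i+H^0(X,mH_i)$ for all $m$. Here $H_i$ is very ample and $G_i$ is an effective Cartier divisor.
\end{enumerate}
\end{definition}

An \emph{$m$-basis type $\Q$-divisor} of a simple $\VV$ is
\begin{equation}\label{basis_eq}
D=\sum_{i=1}^k\frac{c_i}{m\dim V^i_m}\sum_j\DIV(s^i_j),
\end{equation}
where $\{s^i_j\}_j$ is a basis of $V^i_m$. The multigraded case is similar. Let $\delta_{x,m}$ be the infimum of $\lct_x(X,B;D)$ over all such $D$. By \cite[Propositions 10.2 and 10.5]{F}, we have $\delta_x=\lim_m\delta_{x,m}$, the same holds for $\delta$, and both are positive.

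Since log canonical thresholds are constructible in families, $\delta$ is unchanged by extensions of algebraically closed fields. Moreover, for a simple $\VV$, the positivity of the $\alpha$-invariant gives a constant $C_0$ such that
\begin{equation}\label{alpha_eq}
\ord_F(s)\leq C_0mA_{X,B}(F)
\end{equation}
for all $s\in V^i_m\setminus\{0\}$ and all prime divisors $F$ over $X$.

\begin{definition}\label{flag_def}
\begin{enumerate}
\item A \emph{Koll\'ar component} over a closed point $x\in X$ is a prime divisor $Y$ on a normal projective birational model $\sigma\colon\tilde X\to X$ with the following properties: $\sigma$ is an isomorphism over $X\setminus\{x\}$, we have $Y=\sigma^{-1}(x)$ as sets, $-Y$ is $\Q$-Cartier and $\sigma$-ample, and $(\tilde X,\sigma_*^{-1}B+Y)$ is plt. Adjunction gives a projective klt pair $(Y,B_Y)$. If $n=1$, then $Y=x$.
\item The \emph{refinement} $V^{(Y)}_{\vec\bullet}$ has one more grading than $V_{\vec\bullet}$. Its piece of sufficiently divisible degree $(\vec a,b)$ is the image of $\sF_Y^bV_{\vec a}$ under dividing by the equation of $bY$ and restricting to $Y$. The collection $\VV^{(Y)}:=\{c_iV^{i,(Y)}_{\vec\bullet}\}$ is a coupled series on $Y$ \cite[Definitions 2.7 and 2.11]{F}. For a prime divisor $E$ over $Y$, we set $S(\VV;Y\tr E):=S(\VV^{(Y)};E)$.
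\item A \emph{Koll\'ar flag} of length $l$ is a sequence $Y_\bullet\colon X=Y_0\tr\cdots\tr Y_l$ in which $Y_j$ is a Koll\'ar component over a closed point of $(Y_{j-1},B_{j-1})$. Here $B_0=B$ and $B_j$ is given by adjunction. The flag is \emph{complete} if $l=n$. Let $\VV_j$ be the iterated refinement of $\VV$ on $Y_j$, and set
\[
A_j(Y_\bullet):=A_{Y_{j-1},B_{j-1}}(Y_j),\qquad S_j(Y_\bullet):=S(\VV_{j-1};Y_j).
\]
\end{enumerate}
\end{definition}

The inequality \eqref{AZ_eq} is \cite[Theorem 12.3]{F}, the coupled version of \cite[Theorem 3.2]{AZ}.

For a complete flag and a series $V_{\vec\bullet}$ with $r$ gradings, the \emph{Okounkov body} $\Delta_{Y_\bullet}(V_{\vec\bullet})\subset\R^{r-1+n}_{\geq0}$ is the closed convex hull of the points $\vec b/m$ such that the refinement on $Y_n$ is nonzero in degree $(m,\vec b)$. Its volume $\vol(V_{\vec\bullet})/(r-1+n)!$ does not depend on the flag. The $(r-1+j)$-th coordinate of its barycenter is the value of $S_j(Y_\bullet)$ for $V_{\vec\bullet}$ \cite[Definition 4.9]{F}.

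The following lemma replaces multigradings by couplings, for all divisors at once.

\begin{lemma}\label{simple_lemma}
For any coupled series $\VV$ and any $\varepsilon\in(0,1)$, there is a simple coupled series $\VV'$ with
\[
(1-\varepsilon)S(\VV;\star)\leq S(\VV';\star)\leq(1+\varepsilon)S(\VV;\star).
\]
Here $\star$ is either any prime divisor $F$ over $X$, or $Y\tr E$ for any Koll\'ar component $Y$ and any prime divisor $E$ over $Y$.
\end{lemma}

\begin{proof}
It is enough to treat one series $V_{\vec\bullet}$ with $r$ gradings. If $r=1$, we pass to a Veronese subseries, which multiplies all $S$-invariants by the same integer, and we perturb the weight. Assume that $r\geq2$. Let $P\subset\R^{r-1}$ be the compact convex set whose cone is the support of $V_{\vec\bullet}$.

If $\star=F$, take an admissible flag starting with $F$ on a resolution of $X$. If $\star=Y\tr E$, refine by $Y$ and take an admissible flag starting with $E$ on a resolution of $Y$. In both cases we get an Okounkov body $\Delta\subset\R^{r-1}\times\R^n_{\geq0}$ projecting onto $P$, and a coordinate $y$ of $\R^n$ whose mean over $\Delta$ is $S(V_{\vec\bullet};\star)$ \cite[Proposition 2.4 and Remark 4.8]{F}.

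For a rational point $a$ in the interior of $P$, the fiber $\Delta_a$ is the corresponding body for the singly graded series $V_{\bullet(1,a)}$, and this series contains an ample series \cite[\S4.3 and Appendix]{LM}. The volume $\varphi(a)=\vol(V_{\bullet(1,a)})/n!$ of $\Delta_a$ does not depend on $\star$. With $g(a):=\int_{\Delta_a}y$, we have
\[
S(V_{\vec\bullet};\star)=\frac{\int_Pg}{\int_P\varphi},\qquad S(V_{\bullet(1,a)};\star)=\frac{g(a)}{\varphi(a)}.
\]

The value $g(a)$ is the volume of a fiber of the convex body $\{(p,s)\in\Delta\times\R\mid0\leq s\leq y(p)\}$. Hence $g^{1/(n+1)}$ is concave by the Brunn--Minkowski inequality. The nonnegative functions on $P$ with this property and with integral one are uniformly bounded, and they are equicontinuous on compact subsets of the interior. So a single Riemann sum works for all of them. More precisely, there are rational interior points $a_1,\dots,a_p$ and positive numbers $e_1,\dots,e_p$, independent of $\star$, such that
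\[
\left|\sum_je_jg(a_j)-\int_Pg\right|\leq\frac{\varepsilon}{2}\int_Pg.
\]
We give $V_{\bullet(1,a_j)}$ the weight $e_j\varphi(a_j)/\int_P\varphi$ and apply the case $r=1$.
\end{proof}

\section{A uniform approximation of $S$-invariants}\label{approx_section}

In this section, we fix $n,d\in\Z_{>0}$. Let $Z$ be a smooth projective variety of dimension $n$, and let $H$ be a very ample divisor such that $(H^n)\leq d$ and $|H-K_Z|$ is base point free. Pullbacks of $H$ are also denoted by $H$.

For a nonzero subspace $W\subset H^0(Z,qH)$, let $W^k\subset H^0(Z,kqH)$ be the span of the $k$-fold products, and let $M_W$ be the moving part of $W$ on a resolution of its base ideal. We say that $W$ is \emph{birational} if it maps $Z$ birationally onto the image.

\begin{thm}\label{approx_thm}
Let $\varepsilon>0$, and let $(N_m)$ be a sequence of positive integers such that $\gamma:=\lim_mn!N_m/m^n$ exists in $\R_{>0}$. There is $m_1\in\Z_{>0}$, depending only on $n$, $d$, $\varepsilon$ and $(N_m)$, with the following property.

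Let $U_\bullet$ be a graded linear series with $U_m\subset H^0(Z,mH)$ and $\dim U_m=N_m$ for all $m$, such that some $U_{p_0}$ is birational. Then
\[
\liminf_{j\to\infty}S_j(U_\bullet;F)\leq S_m(U_\bullet;F)+\varepsilon A_Z(F)
\]
for every $m\in m_1\Z_{>0}$ and every prime divisor $F$ over $Z$.
\end{thm}

Note that $U_\bullet$ need not be finitely generated, and that $m_1$ does not depend on $p_0$. We begin with three elementary estimates.

\begin{lemma}\label{estimate_lemma}
There is a constant $C=C(n,d)$ such that the following hold for all $q\in\Z_{>0}$.
\begin{enumerate}
\item We have $\ord_F(s)\leq dqA_Z(F)$ for any $s\in H^0(Z,qH)\setminus\{0\}$.
\item Let $M$ be a nef divisor on a smooth birational model $Z'\to Z$ with $|qH-M|\neq\emptyset$. Then $(M^i\cdot H^{n-i})\leq dq^i$. If $M$ is also big, then $h^0(M)\leq(M^n)/n!+Cq^{n-1}$.
\item If $W\subset H^0(Z,qH)$ is birational and $k\geq dq^n$, then
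\[
\dim W^k\geq(M_W^n)\,(k-dq^n)^n/n!.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor of $s$ has multiplicity at most $dq$ at every point. So its log canonical threshold is at least $1/(dq)$.

(2) The first inequality follows by replacing $M$ with $qH$ one factor at a time. For the second, take the flag formed by intersections of $n-1$ general members of $|H|$ and a general point of the last curve. Its valuation maps $H^0(Z,lqH)\setminus\{0\}$ into $[0,ldq]^n$ for every $l$. Hence the Okounkov body of $M$ is a convex subset of $[0,dq]^n$. It has volume $(M^n)/n!$ and contains at least $h^0(M)$ lattice points. The number of lattice points in a convex subset of this cube exceeds its volume by at most $Cq^{n-1}$.

(3) The image of $Z$ has degree $\mu:=(M_W^n)\leq dq^n$. A general projection gives algebraically independent $s_0,\dots,s_n\in W$, and an element $s\in W$ such that $1,s,\dots,s^{\mu-1}$ are linearly independent over $\Bbbk[s_0,\dots,s_n]$. Thus
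\[
\dim W^k\geq\sum_{j=0}^{\mu-1}\binom{k-j+n}{n}\geq\mu(k-\mu)^n/n!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx_thm}]
Fix a small $\eta>0$. We choose integers $p$, $l$ and $k_0$ in this order. They will depend only on $n$, $d$, $(N_m)$ and $\eta$.

\step{1}
We show that $U_p$ is birational and has almost full volume, for a uniform $p$. Set $M_p:=M_{U_p}$. The space $U_p^j\cdot U_{p_0}\subset U_{jp+p_0}$ is birational with moving part $jM_p+M_{p_0}$. Letting $k\to\infty$ in Lemma \ref{estimate_lemma} (3), we get $j^n(M_p^n)\leq\gamma(jp+p_0)^n$ for all $j$. Hence $(M_p^n)\leq\gamma p^n$. By Lemma \ref{estimate_lemma} (2), there is $C'=C'(n,d)$ with
\[
N_p\leq h^0(M_p+H)\leq\frac{(M_p^n)}{n!}+C'p^{n-1}\leq\frac{\gamma p^n}{n!}+C'p^{n-1}.
\]
Both ends are asymptotic to $\gamma p^n/n!$. So we can fix $p$ such that
\[
(M_p^n)\geq(\gamma-\eta)p^n,\qquad(n+2)\left(h^0(M_p+H)-N_p\right)<h^0(M_p+H).
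\]
Take nonzero $h_0,\dots,h_{n+1}\in H^0(Z,H)$ whose ratios generate $\Bbbk(Z)$. The subspaces $h_iU_p\subset H^0(M_p+H)$ have a nonzero common element by the second inequality. Thus each $h_i/h_0$ is a ratio of two elements of $U_p$, and $U_p$ is birational. By Lemma \ref{estimate_lemma} (3),
\begin{equation}\label{fujita_eq}
\limsup_{j\to\infty}\frac{N_{jp}-\dim U_p^j}{(jp)^n}\leq\eta.
\end{equation}

\step{2}
Set $M:=M_p$, and let $\db$ be the base ideal of $U_p$. For $l>n$, set
\[
q:=lp+n+3,\qquad P:=(l-n)M+(np+n+3)H.
\]
We regard $G_k:=H^0(kP)$ as a subspace of $H^0(Z,kqH)$. It contains $H^0(Z,\sO_Z(kqH)\otimes\db^{k(l-n)})$. In particular, it contains $h^{k(n+3)}U_p^{kl}$ for any nonzero $h\in H^0(Z,H)$.

By Lemma \ref{estimate_lemma}, we have $(P^n)\leq l^n(M^n)+C''l^{n-1}$ with $C''=C''(n,d,p)$. For $kl\geq dp^n$ we also have
\[
\dim G_k\leq\frac{k^n(P^n)}{n!}+C(kq)^{n-1},\qquad\dim U_p^{kl}\geq\frac{(M^n)(kl-dp^n)^n}{n!}.
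\]
Therefore we can fix $l$ with $1/(lp)\leq\eta$, and then $k_0$, such that
\begin{equation}\label{codim_eq}
\dim G_k-\dim U_p^{kl}\leq\eta(klp)^n\quad\text{for all }k\geq k_0.
\end{equation}

\step{3}
Fix $F$ and write $A:=A_Z(F)$ and $\sF:=\sF_{\ord_F}$. Choose $h\in H^0(Z,H)$ with $\ord_F(h)=0$. For $\lambda\geq0$, let $\dc_k$ be the base ideal of $\sF^{k\lambda}U_p^{kl}$. These ideals form a graded sequence.

Suppose that some $\dc_k$ with $k>0$ is nonzero, and let $\sJ_\lambda$ be the asymptotic multiplier ideal of the sequence. By the definition of multiplier ideals, subadditivity and Skoda's theorem (see \cite[Chapters 9 and 11]{Laz}), we have
\[
\ord_F(\sJ_\lambda)\geq\lambda-A,\qquad\dc_k\subset\sJ_\lambda^k,\qquad\sJ_\lambda\subset\sJ(\db^l)\subset\db^{l-n}.
\]
The sheaf $\sO_Z(K_Z+(lp+n+1)H)\otimes\sJ_\lambda$ is globally generated, by Nadel vanishing and Castelnuovo--Mumford regularity. So $\sO_Z((q-1)H)\otimes\sJ_\lambda$ is globally generated. It follows that
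\[
W_\lambda:=H^0(Z,\sO_Z(qH)\otimes\sJ_\lambda)
\]
is birational with base ideal $\sJ_\lambda$. Set $\mu_\lambda:=(M_{W_\lambda}^n)\leq dq^n$.

Since $\dc_k\subset\sJ_\lambda^k$, the space $h^{k(n+3)}\sF^{k\lambda}U_p^{kl}$ lies in $H^0(kM_{W_\lambda})$. Hence
\begin{equation}\label{upper_eq}
\limsup_{k\to\infty}\frac{\dim\sF^{k\lambda}U_p^{kl}}{k^n}\leq\frac{\mu_\lambda}{n!}.
\end{equation}
On the other hand, we have $W_\lambda^k\subset\sF^{k(\lambda-A)}G_k$. We intersect $W_\lambda^k$ with $h^{k(n+3)}U_p^{kl}$ inside $G_k$, and use \eqref{codim_eq} and Lemma \ref{estimate_lemma} (3). After enlarging $k_0$ in terms of $n$, $d$, $q$ and $\eta$, we get
\begin{equation}\label{lower_eq}
\dim\sF^{k(\lambda-A)}U_{klp}\geq\frac{\mu_\lambda k^n}{n!}-2\eta(klp)^n\quad\text{for all }k\geq k_0.
\end{equation}
If $\dc_k=0$ for all $k>0$, then \eqref{upper_eq} and \eqref{lower_eq} hold with $\mu_\lambda:=0$.

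\step{4}
Set $m_1:=k_0lp$ and $\phi_j(\tau):=j^{-n}\dim\sF^{j\tau}U_j$. Take $m\in m_1\Z_{>0}$. By \eqref{fujita_eq}, \eqref{upper_eq} and \eqref{lower_eq} with $\lambda=lp\tau$, we have
\[
\limsup_{j\in lp\Z_{>0}}\phi_j(\tau)\leq\frac{\mu_\lambda}{n!(lp)^n}+\eta\leq\phi_m(\tau-\eta A)+3\eta
\]
for all $\tau\geq0$. The functions $\phi_j$ are uniformly bounded, and they vanish for $\tau>dA$ by Lemma \ref{estimate_lemma} (1). Integrating over $[0,dA]$ and using Fatou's lemma, we obtain
\[
\frac{\gamma}{n!}\liminf_{j\to\infty}S_j(U_\bullet;F)\leq\frac{N_m}{m^n}\left(S_m(U_\bullet;F)+\eta A\right)+3\eta dA.
\]
After enlarging $k_0$ once more, we have $n!N_m/m^n\leq(1+\eta)\gamma$. Since $S_m(U_\bullet;F)\leq dA$, the assertion holds as soon as $\eta d+\eta(1+\eta)+3\eta d\,n!/\gamma\leq\varepsilon$.
\end{proof}

\section{Cones over Koll\'ar components}\label{cone_section}

In this section and the next, we assume that $n\geq2$ and that $\VV$ is simple. We fix a closed point $x\in X$ and set $R:=\sO_{X,x}$. By trivializing the line bundles at $x$, we regard each $V^i_m$ as a subspace of $R$.

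For a valuation $v$ centered at $x$ with finite log discrepancy, the \emph{normalized volume} is $\hvol_{X,B}(v):=A_{X,B}(v)^n\vol(v)$. Its infimum $\hvol(x,X,B)$ is positive. We will use Li's properness estimate (\cite{Li}; see \cite{BL21} for pairs): there is a constant $C_1$, depending only on $x\in(X,B)$, such that
\begin{equation}\label{proper_eq}
A_{X,B}(v)\leq C_1\,\hvol_{X,B}(v)\,v(\dm_x).
\end{equation}

Let $\init_v(f)\in\gr_vR$ be the initial form of $f\in R$. For a subspace $W\subset R$, let $\init_v(W)$ be the span of the initial forms of its elements. Assume that $\gr_vR$ is finitely generated and normal. We write $X_0:=\Spec\gr_vR$, with the vertex $o$. For a prime divisor $P$ through $x$, let $P_0$ be the divisorial part of the subscheme defined by $\init_v(I_P)$. We extend this linearly to $\Q$-divisors. If $v$ is divisorial, this is the specialization of cycles in a flat family over a line, so $(\DIV f)_0=\DIV(\init_vf)$.

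We recall the following standard facts (see \cite[\S2.4]{LX20}, \cite[\S4]{XZ25}, \cite[\S2.4]{XZ24} and \cite{Kol}).
\begin{itemize}
\item A prime divisor $Y$ over $X$ with center $x$ is a Koll\'ar component if and only if $\gr_YR$ is finitely generated and $(X_0,B_0)$ is klt.
\item In this case, the valuation on $X_0$ given by the grading has normalized volume $\hvol_{X,B}(\ord_Y)$.
\item The quotient $\pi\colon X_0\setminus\{o\}\to Y$ is a Seifert $\G_m$-bundle with $K_{X_0}+B_0=\pi^*(K_Y+B_Y)$. If $\ord_Y(f)=a$, then $\DIV(\init_Yf)$ is the pullback of $(\sigma^*\DIV f-aY)|_Y$.
\end{itemize}
A Seifert bundle is locally a finite cyclic quotient of a trivial bundle. So, for each prime divisor $E$ over $Y$, the valuation $\ord_E$ has a $\G_m$-invariant divisorial extension $u_E$ centered on $X_0\setminus\{o\}$, and
\begin{equation}\label{uE_eq}
\begin{split}
A_{X_0,B_0}(u_E)&=A_{Y,B_Y}(E),\\
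u_E(\init_Yf)&=\ord_E\left((\sigma^*\DIV f-aY)|_Y\right).
\end{split}
\end{equation}
The closure of the center of $u_E$ contains $o$.

\begin{lemma}\label{refine_lemma}
Let $Y$ be a Koll\'ar component over $x$, let $V_\bullet$ be one of the $V^i_\bullet$, and set $U_m:=\init_Y(V_m)$.
\begin{enumerate}
\item We have $\dim U_m=\dim V_m$ and $U_m\cdot U_{m'}\subset U_{m+m'}$. For some $c$, the ratios of elements of $U_c$ generate $\Bbbk(X_0)$.
\item For any prime divisor $E$ over $Y$, we have
\[
S(V_\bullet;Y\tr E)=\lim_{m\to\infty}S_m(U_\bullet;u_E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions of (1) are clear. Let $s$ be a local equation of $G_i$. For large $c$, the space $H^0(X,cH_i)$ generates jets of any given order at $x$. Hence, given finitely many homogeneous elements $g_j\in\gr_YR$, there is $c$ with $\init_Y(s)^cg_j\in U_c$ for all $j$. Taking $1$ and generators of $\gr_YR$, we get (1).

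Let $eY$ be Cartier. For $b\in\Z/e\Z$, let $U_m^{[b]}$ be the sum of the homogeneous pieces of $U_m$ whose degree is congruent to $b$. By \eqref{uE_eq}, the spaces $U_m^{[0]}$ filtered by $u_E$ are those of the refinement of $V_\bullet$ with exponent $e$, filtered by $E$. Therefore $\dim U_m^{[0]}/m^n$ and $\Sigma_{u_E}(U_m^{[0]})/m^{n+1}$ converge, and the ratio of the second limit to the first is $S(V_\bullet;Y\tr E)$ \cite[Definitions 2.7 and 4.6, Remark 4.8]{F}.

As above, there is $c$ with $U_c^{[b]}\neq0$ for every $b$. Multiplication gives injections $U_{m-c}^{[0]}\to U_m^{[b]}\to U_{m+c}^{[0]}$ which do not decrease $u_E$. So both limits exist for every $b$ and are independent of $b$. Summing over $b$, we get (2).
\end{proof}

\begin{definition}
Let $\theta>0$. A Koll\'ar component $Y$ over $x$ is \emph{$\theta$-controlled} if
\[
\hvol_{X,B}(\ord_Y)\leq\theta^{-1}\quad\text{and}\quad\hvol(o,X_0,B_0)\geq\theta.
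\]
We also write $S_m(\init_Y\VV;u_E):=\sum_ic_iS_m(\init_Y(V^i_\bullet);u_E)$.
\end{definition}

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{XZ24}}]\label{XZ_thm}
Fix $n$, a finite set $I\subset[0,1]$ and $\theta>0$.
\begin{enumerate}
\item The local volumes of $n$-dimensional klt singularities with coefficients in $I$ have no accumulation point other than $0$.
\item Consider the $n$-dimensional polarized log Fano cone singularities $o\in(X_0,B_0;\xi)$ with coefficients in $I$ such that $\hvol(o,X_0,B_0)\geq\theta$ and $\hvol_{X_0,B_0}(\operatorname{wt}_\xi)\leq\theta^{-1}$. They are bounded. That is, they occur as fibers of finitely many families of klt singularities over bases of finite type, each with a fiberwise good torus action, in such a way that $\xi$ is a Reeb vector of the torus.
\end{enumerate}
\end{thm}

\begin{proposition}\label{uniform_prop}
For any $\theta,\varepsilon>0$, there is $m_1\in\Z_{>0}$ such that
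\[
S(\VV;Y\tr E)\leq S_m(\init_Y\VV;u_E)+\varepsilon A_{Y,B_Y}(E)
\]
for all $m\in m_1\Z_{>0}$, all $\theta$-controlled Koll\'ar components $Y$ over $x$, and all prime divisors $E$ over $Y$.
\end{proposition}

\begin{proof}
It is enough to treat one series $V_\bullet$. Set $U_m:=\init_Y(V_m)$. The coefficients of $B_0$ have bounded denominators, so Theorem \ref{XZ_thm} (2) applies to the cones $(X_0,B_0)$.

We stratify the bases of the families. Over each stratum, we embed the family into an affine space by torus eigenfunctions vanishing at the vertex, take the projective closure, and take a simultaneous log resolution. This gives constants $d$ and $C_2$, independent of $Y$, and for each $Y$ the following data.
\begin{enumerate}
\item[(a)] Homogeneous generators $g_1,\dots,g_N$ of $\gr_YR$, of positive degrees.
\item[(b)] A smooth projective variety $Z$ with an open subset which is a log resolution of $(X_0,B_0)$.
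\item[(c)] An effective very ample divisor $H$ on $Z$ such that $(H^n)\leq d$, the system $|H-K_Z|$ is base point free, and $g_j\in H^0(Z,H)\subset\Bbbk(Z)$ for all $j$.
\item[(d)] The inequality $A_Z(u)\leq C_2A_{X_0,B_0}(u)$ for all divisorial valuations $u$ centered on $X_0$.
\end{enumerate}
For (d), we take $C_2\geq1$ such that the crepant pullbacks of the boundaries $B_0$ have coefficients at most $1-C_2^{-1}$. The inequality follows because reduced simple normal crossing divisors are log canonical.

The degree of each $g_j$ is at least $\ord_Y(\dm_x)$, which is at least $\theta A_{X,B}(Y)/C_1$ by \eqref{proper_eq}. The homogeneous elements of $U_m$ have degree at most $C_0mA_{X,B}(Y)$ by \eqref{alpha_eq}. Hence they are polynomials in the $g_j$ of total degree at most $qm$, where $q:=\lceil C_0C_1/\theta\rceil$. In other words,
\[
U_m\subset H^0(Z,mqH).
\]

The integer $q$ and the sequence $\dim U_m=\dim V_m$ do not depend on $Y$. By Lemma \ref{refine_lemma} (1), we can apply Theorem \ref{approx_thm} to $(Z,qH)$ and $\varepsilon/C_2$. Regarding elements of $U_m$ as sections instead of functions adds the same constant $u_E(qH)$ to every $S_j(U_\bullet;u_E)$, which does not affect the inequality. The assertion now follows from (d), \eqref{uE_eq} and Lemma \ref{refine_lemma} (2).
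\end{proof}

\section{Normalized volumes and basis type divisors}\label{volume_section}

In this section, we construct a Koll\'ar component which is good at a given level $m$, and which is controlled independently of $m$. We use the stable degeneration theorem.

\begin{thm}[{\cite{Blu,LX18,Xu,XZ21,XZ25}; see \cite[Theorem 2.6]{XZ24}}]\label{SDC_thm}
Let $x\in(X,\Gamma)$ be a klt singularity. The function $\hvol_{X,\Gamma}$ has a minimizer $v$, which is unique up to scaling. The valuation $v$ is quasi-monomial, the ring $\gr_vR$ is finitely generated, the pair $(X_0,\Gamma_0)$ is klt, and $\hvol(o,X_0,\Gamma_0)=\hvol(x,X,\Gamma)$.
\end{thm}

Let $v$ be a quasi-monomial valuation centered at $x$, of rational rank $\rho$. It is monomial in regular parameters $z_1,\dots,z_\rho$ at a point $\zeta$ of a smooth model, with $\Q$-linearly independent weights $\alpha\in\R_{>0}^\rho$. For $\beta\in\R_{>0}^\rho$, let $v_\beta$ be the monomial valuation with weights $\beta$, and write $\init_\beta:=\init_{v_\beta}$. Each $\gr_{v_\beta}R$ is a subring of $\Bbbk(\zeta)[z_1,\dots,z_\rho]$. The ring $\gr_vR$ is $\Z^\rho$-graded, so the torus $\G_m^\rho$ acts on it.

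The next lemma is a form of \cite[Lemma 2.10]{LX18}. We include the proof because we need it for subspaces as well.

\begin{lemma}\label{perturb_lemma}
Assume that $\gr_vR$ is finitely generated. Let $W\subset R$ be an ideal or a finite dimensional subspace. For all $\beta$ sufficiently close to $\alpha$, we have $\gr_{v_\beta}R=\gr_vR$ and $\init_\beta(W)=\init_\alpha(W)$.
\end{lemma}

\begin{proof}
For a fixed nonzero $f\in R$, the initial form $\init_\alpha(f)$ is a single term. So $\init_\beta(f)=\init_\alpha(f)$ for $\beta$ near $\alpha$. Applying this to a basis compatible with $v$ settles the case of a finite dimensional $W$.

Choose $f_1,\dots,f_N\in\dm_x$ whose initial forms generate $\gr_vR$. Let $g_1,\dots,g_s\in\Bbbk[y_1,\dots,y_N]$ be $\Z^\rho$-homogeneous generators of the relations among these initial forms. By Izumi's inequality, $v$ defines the $\dm_x$-adic topology. So every $f\in\hat R$ is a power series in the $f_j$ whose monomials have $\alpha$-weight at least $v(f)$. In particular, we can write $g_l(f_1,\dots,f_N)=h_l(f_1,\dots,f_N)$, where all monomials of the power series $h_l$ have larger $\alpha$-weight than $g_l$. The same is true for $\beta$-weights if $\beta$ is near $\alpha$.

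Let $\sF$ be the filtration on $\hat R$ induced by the $\beta$-weights on $\Bbbk[[y]]$. We obtain homomorphisms
\[
\gr_vR=\Bbbk[y]/(g_1,\dots,g_s)\twoheadrightarrow\gr_{\sF}\hat R\to\gr_{v_\beta}R\subset\Bbbk(\zeta)[z],
\]
whose composition is the inclusion. So the second arrow is injective. This forces $\sF$ to be the filtration given by $v_\beta$, and hence $\gr_{v_\beta}R=\gr_vR$. For an ideal $W$, we apply the same argument to generators and relations of the $\gr_vR$-module $\init_\alpha(W)$.
\end{proof}

Taking $\beta$ rational, we see that $(\DIV f)_0=\DIV(\init_vf)$ holds for $v$ as well.

\begin{proposition}\label{level_prop}
Let $t\in\Q_{>0}$, $\kappa\in(0,1)$ and $m\in\Z_{>0}$ satisfy $\delta_{x,m}\geq t/(1-\kappa)$. Set $\nu:=\hvol(x,X,B)$. There is a Koll\'ar component $Y$ over $x$ with the following properties.
\begin{enumerate}
\item $\hvol_{X,B}(\ord_Y)\leq2\kappa^{-n}\nu$ and $\hvol(o,X_0,B_0)\geq\kappa^n\nu$.
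\item $tS_m(\init_Y\VV;u_E)\leq A_{Y,B_Y}(E)$ for every prime divisor $E$ over $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof has three steps.

\step{1}
Let $D$ be an $m$-basis type $\Q$-divisor of $\VV$. By assumption,
\[
\kappa A_{X,B}\leq A_{X,B+tD}\leq A_{X,B}
\]
on valuations whose center contains $x$. So $(X,B+tD)$ is klt at $x$, and its local volume lies in $[\kappa^n\nu,\nu]$. The coefficients of $B+tD$ have a denominator independent of $D$. By Theorem \ref{XZ_thm} (1), the local volume takes only finitely many values as $D$ varies.

Choose $D^*$ with the smallest local volume, and let $v$ be the minimizer for $(X,B+tD^*)$. Then $\hvol_{X,B}(v)\leq\kappa^{-n}\nu$. Suppose that $D$ is given by bases compatible with $v$. Then $v(D)=S_m(\VV;v)\geq v(D^*)$, and so
\[
\hvol_{X,B+tD}(v)\leq\hvol_{X,B+tD^*}(v)=\hvol(x,X,B+tD^*)\leq\hvol(x,X,B+tD).
\]
Thus $v$ is also the minimizer for $(X,B+tD)$. By Theorem \ref{SDC_thm},
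\begin{equation}\label{klt_eq}
(X_0,B_0+tD_0)\text{ is klt for every }D\text{ compatible with }v,
\end{equation}
and its local volume at $o$ is at least $\kappa^n\nu$. The divisor $D_0$ is given by \eqref{basis_eq} with $s^i_j$ replaced by $\init_v(s^i_j)$, so it is effective and $\Q$-Cartier. Hence $(X_0,B_0)$ is klt and $\hvol(o,X_0,B_0)\geq\kappa^n\nu$.

\step{2}
Write $v=v_\alpha$ and $U^i_m:=\init_v(V^i_m)$. We apply Lemma \ref{perturb_lemma} to the spaces $V^1_m,\dots,V^k_m$ and to the ideals of the components of $B$. For a rational $\beta$ near $\alpha$, the valuation $v_\beta$ is a multiple of $\ord_Y$ for a prime divisor $Y$, and it gives the same $(X_0,B_0)$ and the same $U^i_m$ as $v$. Since $(X_0,B_0)$ is klt, $Y$ is a Koll\'ar component. The function $\beta\mapsto\hvol_{X,B}(v_\beta)$ is continuous, so we can arrange that (1) holds.

\step{3}
Let $E$ be a prime divisor over $Y$. The valuation $u_E$ need not be invariant under $\G_m^\rho$, so we cannot use \eqref{klt_eq} directly.

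Choose a basis of each $U^i_m$ compatible with both $u_E$ and the filtration by $\alpha$-weights. Let $G$ be the $\Q$-divisor on $X_0$ formed from these bases as in \eqref{basis_eq}. Then $u_E(G)=S_m(\init_Y\VV;u_E)$.

Since $U^i_m$ is $\Z^\rho$-graded, the components of lowest $\alpha$-weight of the basis vectors form a homogeneous basis of $U^i_m$. Such a basis consists of the initial forms of a basis of $V^i_m$ compatible with $v$. Let $D$ be the resulting $m$-basis type $\Q$-divisor. A one-parameter subgroup of $\G_m^\rho$ whose direction is sufficiently close to $\alpha$ fixes $o$ and $B_0$, and it degenerates $G$ to $D_0$. By \eqref{klt_eq} and the lower semicontinuity of log canonical thresholds, the pair $(X_0,B_0+tG)$ is klt at $o$. The closure of the center of $u_E$ contains $o$, so
\[
t\,u_E(G)\leq A_{X_0,B_0}(u_E)=A_{Y,B_Y}(E).
\]
This proves (2).
\end{proof}

\begin{remark}
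The valuation $v$ minimizes $(A_{X,B}-tS_m(\VV;\cdot))^n\vol$, and it is the only minimizer up to scaling. Indeed, any two minimizers have a common compatible $D$. Both of them then minimize $\hvol_{X,B+tD}$.
\end{remark}

\section{The converse of Abban--Zhuang's inequality}

In this section, $\VV$ is an arbitrary coupled series on a projective klt pair $(X,B)$ of dimension $n\geq1$.

\begin{thm}\label{main_thm}
For any closed point $x\in X$, we have
\[
\delta_x(X,B;\VV)=\sup_Y\min\left\{\frac{A_{X,B}(Y)}{S(\VV;Y)},\ \delta\left(Y,B_Y;\VV^{(Y)}\right)\right\},
\]
where $Y$ runs through the Koll\'ar components over $x$.
\end{thm}

\begin{proof}
If $n=1$, both sides are equal to $A_{X,B}(x)/S(\VV;x)$. Assume that $n\geq2$. The inequality $\geq$ is \eqref{AZ_eq}, and we always have $A_{X,B}(Y)/S(\VV;Y)\geq\delta_x$. So it is enough to find, for any $0<t_0<\delta_x$, a Koll\'ar component $Y$ over $x$ with $\delta(Y,B_Y;\VV^{(Y)})>t_0$. By Lemma \ref{simple_lemma}, we may assume that $\VV$ is simple.

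Fix $t\in\Q$, $\kappa\in(0,1)$ and $\varepsilon>0$ with
\[
t_0<t<\frac{t}{1-\kappa}<\delta_x,\qquad\frac1t+\varepsilon<\frac1{t_0}.
\]
Set $\nu:=\hvol(x,X,B)$ and $\theta:=\kappa^n\min\{\nu,1/(2\nu)\}$. Let $m_1$ be given by Proposition \ref{uniform_prop} for $\theta$ and $\varepsilon$. Choose $m\in m_1\Z_{>0}$ with $\delta_{x,m}\geq t/(1-\kappa)$, and let $Y$ be given by Proposition \ref{level_prop}. Then $Y$ is $\theta$-controlled. For every prime divisor $E$ over $Y$, we get
\[
S(\VV;Y\tr E)\leq S_m(\init_Y\VV;u_E)+\varepsilon A_{Y,B_Y}(E)\leq\left(\frac1t+\varepsilon\right)A_{Y,B_Y}(E).
\]
Therefore $\delta(Y,B_Y;\VV^{(Y)})>t_0$.
\end{proof}

\begin{corollary}\label{minimax_cor}
We have
\[
\delta(X,B;\VV)=\inf_{y_0}\,\sup_{Y_1}\cdots\inf_{y_{n-1}}\,\sup_{Y_n}\ \min_{1\leq j\leq n}\frac{A_j(Y_\bullet)}{S_j(Y_\bullet)},
\]
where $y_{j-1}$ runs through the closed points of $Y_{j-1}$ and $Y_j$ runs through the Koll\'ar components over $y_{j-1}$.
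\end{corollary}

\begin{proof}
Apply Theorem \ref{main_thm} to $(Y_j,B_j;\VV_j)$ for $j=0,\dots,n-1$. Taking the minimum with a constant commutes with infima and suprema.
\end{proof}

\section{Algebraic families of flags}

In this section, we show that the flags in Corollary \ref{minimax_cor} can be taken from finitely many algebraic families.

\begin{definition}\label{exhaustive_def}
\begin{enumerate}
\item A nonempty set $\dF$ of complete Koll\'ar flags over $(X,B)$ is \emph{exhaustive} if the following holds. For every initial part $Y_0\tr\cdots\tr Y_j$ of a member of $\dF$ with $0\leq j<n$, and for every closed point $y\in Y_j$, there is a member of $\dF$ with this initial part whose next term lies over $y$.
\item A \emph{family of Koll\'ar flags} of length $l$ over a variety $T$ consists of flat projective families of pairs $\sY_0=X\times T,\sY_1,\dots,\sY_l$ over $T$. For each $j<l$, it includes a section of $\sY_j\to T$ and a projective birational morphism $\tilde\sY_j\to\sY_j$, with $\sY_{j+1}$ a $\Q$-Cartier divisor on $\tilde\sY_j$. We require that the geometric fibers are Koll\'ar flags centered at the sections, with constant values $A_j$.
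\item A set of flags is \emph{algebraic} if it is the set of closed fibers of finitely many families.
\end{enumerate}
\end{definition}

A Koll\'ar flag over the algebraic closure of a function field $\Bbbk(Z)$ spreads out to a family over a variety dominating $Z$. The functions $S_j$ involve infinitely many degrees, so we cannot assume that they are generically constant. The following substitute is enough.

\begin{lemma}\label{generic_lemma}
Consider a family of complete Koll\'ar flags over $T$, and let $\varepsilon>0$. On a dense open subset of $T$, each $S_j$ differs by less than $\varepsilon$ from its value on the geometric generic fiber.
\end{lemma}

\begin{proof}
Fix $i$. Let $\Delta$ and $\Delta_s$ be the Okounkov bodies of $V^i_{\vec\bullet}$ for the geometric generic fiber and for the fiber over $s\in T$. Take finitely many degrees $(m,\vec b)$ in which the generic refinement on $Y_n$ is nonzero. Let $\Pi\subset\Delta$ be the convex hull of the points $\vec b/m$. We can take $\Pi$ arbitrarily close to $\Delta$.

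The sections which give these degrees spread out, so $\Pi\subset\Delta_s$ for all $s$ in a dense open subset. Since $\vol(\Delta_s)=\vol(\Delta)$, the set $\Delta_s\setminus\Pi$ has arbitrarily small volume. As $\Delta_s$ is convex and $\Pi$ contains a fixed ball, $\Delta_s$ is close to $\Delta$ in the Hausdorff distance. Hence their barycenters are close.
\end{proof}

\begin{thm}\label{family_thm}
Let $\VV$ be a coupled series on a projective klt pair $(X,B)$, and let $t>0$.
\begin{enumerate}
\item If there is an exhaustive set whose members satisfy $A_j\geq tS_j$ for all $j$, then $\delta(X,B;\VV)\geq t$.
\item If $\delta(X,B;\VV)>t$, then there is an algebraic exhaustive set whose members satisfy $A_j>tS_j$ for all $j$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{AZ_eq} and descending induction on $j$, every initial part of a member satisfies $\delta(Y_j,B_j;\VV_j)\geq t$.

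(2) We call a Koll\'ar flag of length $l$ \emph{good} if $A_j>tS_j$ for all $j\leq l$ and $\delta(Y_l,B_l;\VV_l)>t$. The assertion is the case $l=0$, $T=\Spec\Bbbk$ of the following claim.

\begin{claim}
Let $\sY_\bullet$ be a family of Koll\'ar flags of length $l$ over $T$ whose geometric generic fiber is good. After shrinking $T$, there are finitely many morphisms $T_a\to T$ and families of complete Koll\'ar flags over $T_a$ extending the pullbacks of $\sY_\bullet$, such that:
\begin{itemize}
\item all closed fibers satisfy $A_j>tS_j$ for $1\leq j\leq n$;
\item for each closed point $s\in T$, the closed fibers lying over $s$ give an exhaustive set over $\sY_{l,s}$.
\end{itemize}
\end{claim}

The conclusion of the claim is preserved when $T$ is shrunk further. We prove it by descending induction on $l$. For $l=n$, it follows from Lemma \ref{generic_lemma}.

Let $l<n$, and let $Z\subset\sY_l$ be a closed subvariety dominating $T$. Let $K$ be the algebraic closure of $\Bbbk(Z)$. The generic point of $Z$ gives a closed point $y$ of the base change $\sY_{l,K}$. Since $\delta$ is invariant under field extensions, the local threshold at $y$ is bigger than $t$. By Theorem \ref{main_thm} over $K$, the flag extends to a good flag of length $l+1$ whose last term lies over $y$.

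We spread this flag out over a variety $T'$ dominating $Z$. By the induction hypothesis, the conclusion of the claim holds for the resulting family after shrinking $T'$. The image of $T'$ contains a dense open subset $Z^\circ\subset Z$.

We start with $Z=\sY_l$, and we repeat the construction for those components of $Z\setminus Z^\circ$ which dominate $T$. The dimension drops at each step, so the process ends after finitely many steps. The points of $\sY_l$ which are not covered lie in a closed subset which does not dominate $T$. We remove its image from $T$. The complete families obtained from all the $T'$ then have the required properties.
\end{proof}

\section{K-stability and K\"ahler--Einstein metrics}

In this section, we apply Theorem \ref{family_thm} to Fano varieties. We say that $(X,B;\VV)$ satisfies the \emph{barycenter condition} if there are $t>1$ and an algebraic exhaustive set of complete Koll\'ar flags whose members satisfy $tS_j\leq A_j$ for all $j$. By Theorem \ref{family_thm}, this is equivalent to $\delta(X,B;\VV)>1$. The condition holds trivially if $X$ is a point.

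A log Fano pair is K-stable if and only if $\delta>1$, and it is K-semistable if and only if $\delta\geq1$ \cite{FO,BJ,LXZ}. So we get the following.

\begin{corollary}\label{K_cor}
Let $(X,B)$ be a log Fano pair, and let $\VV$ be the complete linear series of $-(K_X+B)$.
\begin{enumerate}
\item The pair is K-stable if and only if $(X,B;\VV)$ satisfies the barycenter condition.
\item The pair is K-semistable if and only if, for every $t\in(0,1)$, there is an algebraic exhaustive set whose members satisfy $tS_j\leq A_j$ for all $j$.
\end{enumerate}
\end{corollary}

We now allow automorphisms. Let $X$ be a Fano manifold over $\C$, and let $\T\subset\Aut(X)$ be a maximal torus. Let $L_1,\dots,L_k$ be $\T$-linearized ample $\Q$-line bundles whose sum is $-K_X$ with its standard linearization. The \emph{coupled Futaki character} is the sum of the barycenters of the Duistermaat--Heckman measures of the $L_i$.

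Choose a general ample linearization, so that the semistable locus is nonempty and equal to the stable locus $X^s$. The quotient $Q:=X^s/\T$ is projective, and it is the coarse space of a smooth Deligne--Mumford stack. With its branch divisor $B_Q$, it is a klt pair.

Linearized $\Q$-line bundles descend to $Q$. So, for sufficiently divisible $(m,\chi)$, the weight spaces
\[
W^i_{m,\chi}:=H^0(X,mL_i)_\chi
\]
form a graded linear series on $Q$. We translate the moment polytope into the positive orthant, so that the degrees are nonnegative. The series has bounded support. For a rational $\chi$ in the interior of the polytope, $\bigoplus_mW^i_{m,m\chi}$ is the section ring of an ample divisor on a variety birational to $Q$. Hence the series contains an ample series. We set $\WW:=\{W^i_{\vec\bullet}\}_{i=1}^k$.

\begin{thm}\label{KE_thm}
The following are equivalent.
\begin{enumerate}
\item $(X;\{L_i\}_{i=1}^k)$ admits a coupled K\"ahler--Einstein metric which is invariant under the compact torus of $\T$.
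\item The coupled Futaki character vanishes, and $(Q,B_Q;\WW)$ satisfies the barycenter condition.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Theorem 1.1]{FH}, condition (1) holds if and only if the coupled Futaki character vanishes and
\[
\delta^{\mathrm{red}}:=\inf_v\,\sup_\xi\frac{A_X(v_\xi)}{\sum_iS(L_i;v_\xi)}>1.
\]
Here $v$ runs through the $\T$-invariant valuations of finite log discrepancy which are nontrivial on $\C(Q)$, and $v_\xi$ is the twist of $v$ by a real cocharacter $\xi$. Assume that the character vanishes. Then $\beta(v):=A_X(v)-\sum_iS(L_i;v)$ is invariant under twists (see \cite[\S2]{FH}). By Theorem \ref{family_thm}, it is enough to show that $\delta^{\mathrm{red}}>1$ if and only if $\delta(Q,B_Q;\WW)>1$.

Each valuation $w$ on $Q$ has a $\T$-invariant extension $\tilde w$ centered on $X^s$. Every $\T$-invariant valuation is a twist of some $\tilde w$. As in \eqref{uE_eq} and Lemma \ref{refine_lemma} (2), with $\T$ in place of $\G_m$, we have
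\[
A_X(\tilde w)=A_{Q,B_Q}(w),\qquad S(L_i;\tilde w)=S(W^i_{\vec\bullet};w).
\]
The threshold on $Q$ is also the infimum over all nontrivial valuations of finite log discrepancy \cite[Remark 10.3]{F}. Thus $\delta^{\mathrm{red}}\geq\delta(Q,B_Q;\WW)$.

Conversely, assume that $\delta^{\mathrm{red}}>1+\varepsilon$ with $\varepsilon>0$. Fix $(m,\chi)$, a very ample divisor $H$ on $Q$ and an effective divisor $G$ with $lG+H^0(Q,lH)\subset W^1_{lm,l\chi}$ for all $l$. Let $w=\ord_E$ for a prime divisor $E$ over $Q$, and let $T(\,\cdot\,;\,\cdot\,)$ denote the pseudo-effective threshold.

A twist changes all values of $\tilde w$ on a weight space by the same constant, and the values remain nonnegative. Hence $T(L_1;\tilde w_\xi)\geq T(H;E)/m$ for every $\xi$. Since the supports are bounded, we also have $S(\WW;E)\leq C\cdot T(H;E)$ with $C$ independent of $E$. For a suitable $\xi$, we get
\[
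A_{Q,B_Q}(E)-S(\WW;E)=\beta(\tilde w_\xi)\geq\varepsilon S(L_1;\tilde w_\xi)\geq\frac{\varepsilon\,T(L_1;\tilde w_\xi)}{n+1}\geq\frac{\varepsilon\,S(\WW;E)}{(n+1)mC}.
\]
Therefore $\delta(Q,B_Q;\WW)>1$.
\end{proof}

We finish with two examples on surfaces.

\begin{example}
Let $x$ be a point of a smooth projective surface $X$, and let $L$ be a big $\Q$-divisor. The Koll\'ar components over $x$ come from weighted blowups in suitable local coordinates. Their invariants $S_1$ and $S_2$ are given by Zariski decompositions \cite[Corollary 9.1]{F}. By Theorem \ref{main_thm}, one weighted blowup and these formulas determine $\delta_x(X;L)$ up to any prescribed error.
\end{example}

\begin{example}\label{cusp_ex}
Let $1<p<q$ be coprime, let $C\subset\pr^2$ be the closure of the curve $y^p=z^q$, and let $x$ be the origin. Then $c:=\lct_x(C)=1/p+1/q$. For $N\in\Z_{>0}$, set $V_m:=mNC+H^0(\pr^2,\sO(m))$. Since $\delta(\pr^2;\sO(1))=3$, we have
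\[
\left(\frac Nc+\frac13\right)^{-1}\leq\delta_x(\pr^2;V_\bullet)\leq\frac cN.
\]
Let $Y$ be given by the weighted blowup with coprime weights $(a,b)\neq(q,p)$ for $(y,z)$. If $N$ is large and $a/b$ is close to $q/p$, then $A(Y)/S(V_\bullet;Y)$ agrees with $\delta_x$ up to an arbitrarily small relative error.

However, the initial form of the equation of $C$ is $y^p$ or $z^q$. By \eqref{uE_eq} and Lemma \ref{refine_lemma}, the corresponding coordinate axis gives
\[
\delta\left(Y,B_Y;V_\bullet^{(Y)}\right)\leq\frac1{Np}.
\]
So the bound \eqref{AZ_eq} loses a factor of at least about $1+p/q$ for all such $Y$, including the ordinary blowup. An approximate minimizer of $A/S$ can therefore be a bad choice in Theorem \ref{main_thm}.
\end{example}

\begin{thebibliography}{XZ25}

\bibitem[AH]{AH} H.~Abban and M.~Hattori, \emph{K-moduli for linear systems on Fano varieties}, arXiv:2612.22329.

\bibitem[AZ]{AZ} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math.\ Pi \textbf{10} (2022), e15.

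\bibitem[A+]{ACC} C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss{} and N.~Viswanathan, \emph{The Calabi problem for Fano threefolds}, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{485}, Cambridge Univ.\ Press, 2023.

\bibitem[Blu]{Blu} H.~Blum, \emph{Existence of valuations with smallest normalized volume}, Compos.\ Math.\ \textbf{154} (2018), 820--849.

\bibitem[BJ]{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv.\ Math.\ \textbf{365} (2020), 107062.

\bibitem[BL21]{BL21} H.~Blum and Y.~Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J.\ Eur.\ Math.\ Soc.\ \textbf{23} (2021), 1225--1256.

\bibitem[BL22]{BL22} H.~Blum and Y.~Liu, \emph{Openness of uniform K-stability in families of $\Q$-Fano varieties}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{55} (2022), 1--41.

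\bibitem[CFST]{CFST} L.~Campo, K.~Fujita, T.~Sano and L.~Tasin, \emph{K-stability of Fano weighted hypersurfaces via plt flags and convex geometry}, arXiv:2601.02974.

\bibitem[F]{F} K.~Fujita, \emph{On the coupled stability thresholds of graded linear series}, arXiv preprint, December 2024.

\bibitem[FH]{FH} K.~Fujita and Y.~Hashimoto, \emph{On the coupled Ding stability and the Yau--Tian--Donaldson correspondence for Fano manifolds}, arXiv:2412.04028.

\bibitem[FO]{FO} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math.\ J.\ \textbf{70} (2018), 511--521.

\bibitem[Hul]{Hul} J.~Hultgren, \emph{Coupled K\"ahler--Ricci solitons on toric Fano manifolds}, Anal.\ PDE \textbf{12} (2019), 2067--2094.

\bibitem[HWN]{HWN} J.~Hultgren and D.~Witt Nystr\"om, \emph{Coupled K\"ahler--Einstein metrics}, Int.\ Math.\ Res.\ Not.\ (2019), 6765--6796.

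\bibitem[IS]{IS} N.~Ilten and H.~S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity $1$}, Duke Math.\ J.\ \textbf{166} (2017), 177--204.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Seifert $\G_m$-bundles}, arXiv:math/0404386.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LM]{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{42} (2009), 783--835.

\bibitem[Li]{Li} C.~Li, \emph{Minimizing normalized volumes of valuations}, Math.\ Z.\ \textbf{289} (2018), 491--513.

\bibitem[LX18]{LX18} C.~Li and C.~Xu, \emph{Stability of valuations: higher rational rank}, Peking Math.\ J.\ \textbf{1} (2018), 1--79.

\bibitem[LX20]{LX20} C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J.\ Eur.\ Math.\ Soc.\ \textbf{22} (2020), 2573--2627.

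\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann.\ of Math.\ \textbf{196} (2022), 507--566.

\bibitem[RTZ]{RTZ} Y.~A.~Rubinstein, G.~Tian and K.~Zhang, \emph{Basis divisors and balanced metrics}, J.\ Reine Angew.\ Math.\ \textbf{778} (2021), 171--218.

\bibitem[Wan]{Wan} L.~Wang, \emph{A valuative criterion of K-polystability}, arXiv:2406.06176.

\bibitem[WZ]{WZ} X.-J.~Wang and X.~Zhu, \emph{K\"ahler--Ricci solitons on toric manifolds with positive first Chern class}, Adv.\ Math.\ \textbf{188} (2004), 87--103.

\bibitem[Xu]{Xu} C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann.\ of Math.\ \textbf{191} (2020), 1003--1030.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb.\ J.\ Math.\ \textbf{9} (2021), 149--176.

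\bibitem[XZ24]{XZ24} C.~Xu and Z.~Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

\bibitem[XZ25]{XZ25} C.~Xu and Z.~Zhuang, \emph{Stable degenerations of singularities}, J.\ Amer.\ Math.\ Soc.\ \textbf{38} (2025), 585--626.

\bibitem[Zha]{Zha} K.~Zhang, \emph{A quantization proof of the uniform Yau--Tian--Donaldson conjecture}, J.\ Eur.\ Math.\ Soc.\ \textbf{26} (2024), 4763--4778.

\end{thebibliography}

\end{document}
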